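# Lifetime-gated charge pumping of the nitrogen vacancy defect in diamond: approach to a pure NV⁻ population and the minimum time required

Claude

*Autonomous unpublished manuscript*

## Abstract

A single laser leaves the nitrogen-vacancy centre (NV) in its negative charge state with a steady state probability of at most 75%. Added near-infrared light has raised this to about 95%. Here we show, within the standard rate model, that the NV⁻ population can be brought arbitrarily close to 100% without measurement or doping. The method is to delay the infrared light, so that the excited state of NV⁻ (lifetime $\tau_-$) decays while that of NV⁰ (lifetime $\tau_0$) survives. We prove that unit population can be approached if and only if $\tau_0>\tau_-$, and never when both colours share one envelope. If the infrared light does not ionize the singlet, the shortest time to reach an error $\varepsilon$, over all waveforms, is of order $\varepsilon^{-\mu}\ln(1/\varepsilon)$ with $\mu=(\tau_0+\tau_-)/(\tau_0-\tau_-)\approx4$. Calibrated on published data, the model predicts 99.0% for a delay of 45 ns and 99.5% for 70 ns. The work is theoretical, and these values have not been measured.

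## I. Introduction

Sensing and quantum information experiments with the NV rely on the spin of the negative charge state NV⁻. The light that prepares this spin also converts the defect between NV⁻ and the neutral NV⁰. Any population left in NV⁰ is a preparation error.

Aslam *et al.* [1] measured the steady state NV⁻ population for excitation between 450 and 610 nm and found at most 75%. Simultaneous green and near-infrared (NIR) illumination later gave 91% for deep centres [2], and 95% for shallow ones (96 ± 2% at one setting) [3]. A sequence of strong and weak green pulses also improves the charge purity [4]. To our knowledge, room temperature values of 99% and above have required either doping [5] or photon detection with feedback, which reached 99.4% [6]. This leaves open whether a fixed optical sequence has a limit below 100%.

We answer this using the excited state lifetimes. For NV⁻, $\tau_-=12.2\pm0.1$ ns in the longest-lived spin sublevel [7]. For NV⁰, $\tau_0=20\pm1$ ns was measured in [8], and $18\pm3$ ns was adopted in [7].

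Several ingredients are known. Hopper *et al.* [2] suggested that the longer lifetime of NV⁰ contributes to the effect of simultaneous illumination. Delayed visible and NIR pulses were used to identify the intermediate states of charge conversion [7,9]. Discrimination by waiting underlies kinetic proofreading [10] and time-gated microscopy [11]. The new results here are the removal of the population limit, the exact condition for it, and the optimal scaling of the time.

Section II defines the model, and Sec. III shows which kinds of illumination always leave a finite error. Section IV treats the delayed sequence and compares it with the best published value. Section V gives the minimum initialization time. The proofs are in the appendices.

## II. Rate Model

We take the ground, excited and metastable singlet states G, E, M of NV⁻ from [1], and resolve NV⁰ into a ground state 0 and an excited state X, as in [7]. A visible *pump* has intensity $u(t)$. An NIR *gate*, which cannot excite either ground state, has intensity $v(t)$.

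| Process | Transition | Rate |
|---|---|---|
| Excitation | G→E | $au$ |
| | 0→X | $cu$ |
| Ionization | E→0 | $bu+\beta v$ |
| | M→0 | $b_Mu+\chi v^2$ |
| Recombination | X→G | $du+\delta v$ |
| Spontaneous and stimulated emission | E→G | $\lambda_{EG}+s_-v$ |
| | X→0 | $\gamma_0+s_0v$ |
| Intersystem crossing | E→M | $\lambda_{EM}$ |
| | M→G | $\lambda_{MG}$ |

The constants $s_-,s_0,b_M,\chi$ may vanish, and all others are positive. We write

$$\gamma_-=\lambda_{EG}+\lambda_{EM}=1/\tau_-,\qquad \gamma_0=1/\tau_0,\qquad \Delta=\gamma_--\gamma_0,$$

and $\beta'=\beta+s_-$, $\delta'=\delta+s_0$.

The term $\chi v^2$ is the two-photon singlet ionization of [2,3]. We assume that the gate has no one-photon channel from M. Its threshold was found at 2.25–2.33 eV [12], far above the 1.37 eV of a 905 nm photon.

The error is the NV⁰ population $n=p_0+p_X$. The waveforms $u,v\ge0$ are piecewise continuous, bounded and fixed in advance, with no prescribed limit on the peak intensity. The NV starts in the states G and 0, with $n(0)\ge1/4$.

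## III. NV⁻ Population under Synchronous Illumination

**Result 1.** *There is an $\varepsilon_0>0$, depending only on the rate constants, such that $n(t)>\varepsilon_0$ at all times in each of these cases:*

*(i) $v(t)=\kappa u(t)$, for any constant $\kappa\ge0$ and any waveform $u$;*

*(ii) $\tau_0\le\tau_-$, for any waveforms $u$ and $v$.*

Case (i) includes every pulse train of one colour and all continuous two-colour illumination. No choice of power or common pulse shape can therefore approach 100%. The proof (Appendices B and C) establishes that a limit exists, and does not aim at its numerical value.

## IV. Delayed Gate Pulses Remove the Limit

### A. Delay dependence

One cycle consists of a pump pulse of intensity $u$ and duration $w$, a dark delay $t_d$, and a gate pulse of intensity $v$ and duration $w$. The period is $T_c=2w+t_d$.

It is convenient to use the rates that weak continuous light of the same intensities would produce. Ionization has three contributions,

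$$A=\frac{au^2}{\gamma_-}\Big(b+\frac{b_M\lambda_{EM}}{\lambda_{MG}}\Big),\qquad B=\frac{a\beta uv}{\gamma_-},\qquad S=\frac{a\chi uv^2\lambda_{EM}}{\gamma_-\lambda_{MG}}.$$

Recombination has two, $A_0=cdu^2/\gamma_0$ and $B_0=c\delta uv/\gamma_0$. We also define

$$\Phi(\gamma)=\frac{(1-e^{-\gamma w})^2}{\gamma}\,e^{-\gamma t_d},\qquad N(\gamma)=\frac1{1-e^{-\gamma T_c}},\qquad \varphi=[(c+d)u+\delta'v]\,w.$$

**Result 2.** *If $cu\,(e^{\gamma_0w}-1)\le\gamma_0$, the error after $j$ cycles obeys*

$$n_j\le(1-R)^j\,n(0)+I/R,\tag{1}$$

*where*

$$I=Aw+B\,\Phi(\gamma_-)N(\gamma_-)+S\lambda_{MG}w^2N(\lambda_{MG}),\qquad R=B_0\,\Phi(\gamma_0)\,e^{-\varphi}.\tag{2}$$

This bound involves no expansion in the intensities (Appendix A).

Now attenuate a reference pump by a factor $\eta$ and a reference gate by a factor $\zeta$. With $A,B,S,B_0$ taken at the reference intensities,

$$\frac IR=e^{\varphi}\,\frac{(\eta/\zeta)Aw+B\,\Phi(\gamma_-)N(\gamma_-)+\zeta S\lambda_{MG}w^2N(\lambda_{MG})}{B_0\,\Phi(\gamma_0)}.\tag{3}$$

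Choose

$$\zeta=e^{-\gamma_-t_d},\qquad \eta=\zeta\,e^{-\gamma_-t_d}.\tag{4}$$

If $\chi=0$, take $\zeta=1$ instead, with the same rule for $\eta$. Every term in the numerator of Eq. (3) is then at most a constant times $e^{-\gamma_-t_d}$. The denominator is proportional to $e^{-\gamma_0t_d}$. Hence

$$\limsup_{j\to\infty}n_j\le \mathrm{const}\cdot e^{-\Delta t_d}.\tag{5}$$

For $\tau_0>\tau_-$, the steady state NV⁻ population thus tends to 100% with increasing delay, whatever the cross-sections are. Appendix A shows that this remains true when the spin sublevels of NV⁻ and the metastable quartet of NV⁰ [13] are included.

### B. Comparison with continuous illumination

The prediction can be calibrated without knowing any individual cross-section. Mahdia *et al.* [3] report that 32 µW at 520 nm together with 7.4 mW at 905 nm raises the NV⁻ population from its green-only value of 72 ± 2% to 96 ± 2% within 10 µs. We use these powers as the reference and take 95% as the value reached.

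As in the power-law rate models of [2,3], we treat the reference as unsaturated. The numbers in this subsection are therefore of leading order in the saturation parameter, with $e^{\varphi}\approx1$. They do not resolve the spin.

The two populations give $A_0/A=72/28$ and $A+B+S\le(A_0+B_0)/19$. It follows that

$$0.86\,A+B+S\le B_0/19.\tag{6}$$

The total relaxation rate $A+B+S+A_0+B_0$ is at least $\ln(28/5)/(10\ \mu\mathrm s)$. By Eq. (6) it is at most $1.22\,B_0$. Hence $B_0\ge1.4\times10^5\ \mathrm s^{-1}$.

Let $\Lambda=\Phi(\gamma_-)N(\gamma_-)$, and set

$$\zeta=\frac{\Lambda}{\lambda_{MG}w^2N(\lambda_{MG})},\qquad \eta=\frac{0.86\,\zeta\Lambda}{w}.$$

The numerator of Eq. (3) becomes $\Lambda(0.86A+B+S)$, so that

$$\frac IR\le\frac{\Lambda}{19\,\Phi(\gamma_0)}.\tag{7}$$

This holds however the measured error is shared among the three ionization channels. If $S$ is negligible, it also holds with $\zeta=1$. The time constant of the approach is

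$$t_p=\frac{T_c}{R}=\frac{T_c\,w}{0.86\,\zeta^2\Lambda\,\Phi(\gamma_0)B_0}.$$

We take $w=40$ ns, $\tau_-=12.2$ ns, $\tau_0=20$ ns and a singlet lifetime of 200 ns, close to the measured values [2,14]. Then $\Phi(\gamma_-)=11.30\,e^{-t_d/\tau_-}$ ns and $\Phi(\gamma_0)=14.95\,e^{-t_d/\tau_0}$ ns, which gives the following bounds.

| Delay $t_d$ | NV⁻ population, at least | $t_p$ if $S$ is negligible | $t_p$ for any $S$ allowed by Eq. (6) |
|---|---|---|---|
| 10 ns | 97.1% | 0.7 ms | 13 ms |
| 20 ns | 97.9% | 3 ms | 0.24 s |
| 45 ns | 99.0% | 0.1 s | 350 s |
| 70 ns | 99.5% | 3 s | $5\times10^5$ s |

For $\tau_0=18$ ns, a population of 99.0% needs a delay of 55 ns.

Any further ionization channel with mean rate $\Gamma$ adds at most $\Gamma t_p$ to the error. Examples are ionization in the dark and multiphoton ionization of G by the gate. The last two rows are therefore realistic only if such channels and the singlet channel are weak.

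## V. Minimum Initialization Time

The time in the table grows steeply with the purity. No other waveform avoids this. Let $T(\varepsilon)$ be the infimum of the times at which some pair $u,v$ achieves $n\le\varepsilon$.

**Result 3.** *Let $\tau_0>\tau_-$ and $\chi=0$. There are constants $C_1,C_2>0$ such that, for all sufficiently small $\varepsilon$,*

$$C_1\,\varepsilon^{-\mu}\ln\frac1\varepsilon\;\le\;T(\varepsilon)\;\le\;C_2\,\varepsilon^{-\mu}\ln\frac1\varepsilon,\qquad \mu=\frac{\tau_0+\tau_-}{\tau_0-\tau_-}.\tag{8}$$

*For $\chi>0$ the lower bound is unchanged, and the upper bound holds with exponent $2\mu+1$.*

The proof is in Appendix D. The exponent has a simple origin. An error $\varepsilon$ requires a delay of about $\ln(1/\varepsilon)/\Delta$. An excited NV⁰ survives this delay with probability $e^{-\gamma_0t_d}$. The pump must also be weakened by $e^{-\gamma_-t_d}$, or it would dominate the ionization. The product of these two factors is $\varepsilon^{\mu}$, and the logarithm is the length of a cycle.

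For $\tau_0=20$ ns we obtain $\mu=4.1$. Shortening $\tau_-$ to 8 ns, for instance by spin mixing, would give $\mu=2.3$.

## VI. Summary and Conclusion

Within the rate model, the limits of 75% for one colour and about 95% for two result from applying the light synchronously (Sec. III). A delayed gate reduces the steady state error exponentially in the delay. With the lasers of [3], the predicted population reaches 99.0% and 99.5% at delays of 45 and 70 ns (Sec. IV). Without singlet ionization by the gate, the sequence is optimal in time up to a constant factor (Sec. V).

Feedback [6] remains much faster at high purity. The delayed sequence needs no photon detection, however, so it can act on many centres at once. It can be tested by adding a nanosecond delay to a two-colour setup and measuring the population with the single shot method of [1].

Two questions remain open: the exact exponent for $\chi>0$, and whether Result 1 and the lower bound in Eq. (8) survive when the NV⁰ quartet is included.

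## Appendix A: Ionization and recombination per cycle

**Ionization.** Let $x$ and $y$ be the periodic solutions of

$$\dot x=au(t)-\gamma_-x,\qquad \dot y=\lambda_{EM}x-\lambda_{MG}y.$$

Since $p_G\le1$, comparison gives $p_E\le x$ and $p_M\le y$. Over one period,

$$\int x\,dt=\frac{auw}{\gamma_-},\qquad \int y\,dt=\frac{\lambda_{EM}\,auw}{\gamma_-\lambda_{MG}}.$$

The pump therefore causes on average at most $Aw$ ionizations per cycle.

During the gate, $x(t)=auN(\gamma_-)\int_0^we^{-\gamma_-(t-s)}ds$. Integrating $\beta vx$ over the gate gives $B\Phi(\gamma_-)N(\gamma_-)$.

The inflow into $y$ is $\lambda_{EM}auw/\gamma_-$ per period. Summing over earlier periods gives $y\le N(\lambda_{MG})\lambda_{EM}auw/\gamma_-$. Multiplying by $\chi v^2w$ yields the last term of $I$. The expected number of ionizations per cycle is thus at most $I$.

**Recombination.** An NV that starts a cycle in state 0 is first excited at time $s\in[0,w]$ with density at least $cu\,e^{-cuw}$. It then stays in X until a time $t$ in the gate with probability at least $e^{-\gamma_0(t-s)-(du+\delta'v)w}$. Its recombination probability is therefore at least

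$$e^{-\varphi}\;cu\int_0^we^{\gamma_0s}ds\;\;\delta v\int_{\rm gate}e^{-\gamma_0t}dt=R.$$

For an NV that starts in X, the same bound holds with the factor $cu\int_0^we^{\gamma_0s}ds$ replaced by 1. That factor is at most 1 by hypothesis, so the probability is again at least $R$.

An NV that ends a cycle neutral was either neutral throughout or ionized during the cycle. Hence $n_{j+1}\le(1-R)n_j+I$, which gives Eq. (1).

**Spin sublevels.** Take the cross-sections to be spin independent, as observed for ionization from E [7]. The inequalities for the total populations then hold with $\gamma_-$ the smallest decay rate and $\lambda_{EM}$ the largest crossing rate among the sublevels.

**Quartet.** Add a neutral state Q that is fed by ionization and by X, and that decays to 0. Let $\gamma_0$ be the total dark decay rate of X. Let $\lambda'$ be the smaller of the dark rates X→0 and Q→0.

In the periodic steady state, $\dot p_0\ge-cu(t)p_0$ implies $\min p_0\ge e^{-cuw}\max p_0$. There are therefore at least $R\max p_0$ recombinations per cycle. These balance at most $I$ ionizations, so $p_0\le I/R$.

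The inflow into X and Q per cycle is at most $I+cuwI/R$. This is at most $2cuwI/R$, because $R\le cuw$. Hence

$$n\le\big[1+2cuwN(\lambda')\big]\,I/R,$$

and Eq. (5) still holds.

## Appendix B: Charge balance for arbitrary waveforms

### 1. Lower bound on the ground state population

Three inequalities hold for all waveforms.

First, let $F=p_0-\kappa_1p_E^2$ with $\kappa_1=b/(2a+c)$. From $\dot p_0\ge bu\,p_E-cu\,p_0$ and $\dot p_E\le au$,

$$\dot F\ge-cuF+u\,p_E\,(b-2a\kappa_1-c\kappa_1p_E)\ge-cuF.$$

Hence $p_E\le\sqrt{p_0/\kappa_1}$.

Second, $\dot p_M\le\lambda_{EM}(1-p_M)-\lambda_{MG}p_M$. Thus $Z=1-p_M$ satisfies $Z\ge Z_0=\lambda_{MG}/(\lambda_{EM}+\lambda_{MG})$.

Third, fix $\theta<1$ by $(1-\theta)/\theta=\min(d/c,\gamma_0/\lambda_{EM})$. Whenever $p_X\ge\theta Z$, both $p_0$ and $p_E$ are at most $Z-p_X\le p_X(1-\theta)/\theta$. At such times

$$\frac{d}{dt}(p_X-\theta Z)\le cu\,p_0-(du+\gamma_0)p_X+\theta\lambda_{EM}p_E\le0.$$

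Hence $p_X\le\theta Z$ always.

Since $p_G=Z-p_X-p_E-p_0$, it follows for small $\varepsilon$ that

$$p_0\le2\varepsilon\quad\Longrightarrow\quad p_G\ge m:=(1-\theta)Z_0/2.\tag{B1}$$

### 2. A necessary condition for reaching the error ε

Suppose $n(T)\le\varepsilon<1/8$. Let $t_1$ be the last time before $T$ at which $p_0=2\varepsilon$. Then (B1) applies on $[t_1,T]$.

Let $i(s)$ be the probability that a state E created at time $s$ ends by ionization before $T$. Let $r(s)$ be the corresponding recombination probability for X:

$$i(s)=\int_s^T(bu+\beta v)\,e^{-\int_s^t(\gamma_-+bu+\beta'v)}dt,\qquad r(s)=\int_s^T(du+\delta v)\,e^{-\int_s^t(\gamma_0+du+\delta'v)}dt.$$

On $[t_1,T]$ the expected number of ionizations is at least $\int au\,p_G\,i\,ds$. The expected number of recombinations is at most $p_X(t_1)+\int cu\,p_0\,r\,ds$. Therefore

$$\varepsilon\ge n(T)\ge2\varepsilon+\int_{t_1}^Tu\,(am\,i-2\varepsilon c\,r)\,ds.$$

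With $h=2c\varepsilon/(am)$, this reads

$$W:=\int_{t_1}^Tu\,(hr-i)\,ds\;\ge\;\frac{\varepsilon}{am}.\tag{B2}$$

Below we use the reversed time $\sigma=T-s$, with a dot denoting $d/d\sigma$. Then $i=r=0$ at $\sigma=0$, and

$$\begin{aligned}\dot i&=-\gamma_-i+f_i,&\quad f_i&=bu(1-i)+v(\beta-\beta'i),\\ \dot r&=-\gamma_0r+f_r,&\quad f_r&=du(1-r)+v(\delta-\delta'r).\end{aligned}\tag{B3}$$

### 3. Relation between the two probabilities

Put $k=\gamma_-/\gamma_0$, $L=\max(d/b,\delta/\beta)$ and $L'=\max(1,b/d,\beta'/\delta)$. We claim that

$$i\ge C_0\,r^{\max(k,1)},\qquad C_0=1/(LL').\tag{B4}$$

Fix $s$ and change variables to $H=\int_s^t(du+\delta v)$. Write $e^{-\gamma_0(t-s)}=\omega(H)$, with $\omega=0$ beyond the final value of $H$. The function $\omega$ is non-increasing and lies in $[0,1]$. We have $r\le\int_0^\infty e^{-H}\omega\,dH$, and

$$i\ge\frac1L\int_0^\infty e^{-L'H}\omega^k\,dH=C_0\int_0^\infty e^{-H}\omega(H/L')^k\,dH\ge C_0\int_0^\infty e^{-H}\omega^k\,dH.$$

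For $k\ge1$, Jensen's inequality gives (B4). For $k\le1$, it follows from $\omega^k\ge\omega$.

If spin sublevels are resolved, this appendix holds with $\gamma_-$ and $\lambda_{EM}$ replaced by their largest values. So do Result 1 and the lower bound in Eq. (8).

## Appendix C: Proof of Result 1

In case (ii), $k\le1$. By (B4), $W\le0$ once $h\le C_0$, which contradicts (B2).

In case (i), set $\tilde b=b+\beta\kappa$, $\hat b=b+\beta'\kappa$, $\tilde d=d+\delta\kappa$ and $\hat d=d+\delta'\kappa$. Then $f_i=u(\tilde b-\hat bi)$ and $f_r=u(\tilde d-\hat dr)$. The solution obeys $r\le\tilde d/\hat d$, so $\dot r\ge-\gamma_0r$.

Let $J_i=\int ui\,d\sigma$ and $J_r=\int ur\,d\sigma$. Denote the values at $\sigma=T-t_1$ by $i_1$ and $r_1$. Multiplying the two equations (B3) by $i$ and $r$ respectively and integrating gives

$$\tilde bJ_i\ge\tfrac12i_1^2+\gamma_-\!\int i^2,\qquad \tilde dJ_r\ge\tfrac12r_1^2+\gamma_0\!\int r^2.$$

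Next, multiply the equation for $i$ by $r$ and integrate by parts. Using $r\le1$ and then the Cauchy–Schwarz inequality,

$$\tilde bJ_r\le r_1i_1+(\gamma_-+\gamma_0)\!\int ri+\hat bJ_i\le K\sqrt{\tilde b\tilde d\,J_iJ_r}+\hat bJ_i,$$

where $K=(\gamma_-+\gamma_0)/\sqrt{\gamma_-\gamma_0}\ge2$.

Now $\tilde d/\tilde b\le L$ and $\hat b/\tilde b\le\beta'/\beta$. Also $K\sqrt{LJ_iJ_r}\le(J_r+K^2LJ_i)/2$. Hence

$$J_r\le(K^2L+2\beta'/\beta)\,J_i.$$

Thus $W=hJ_r-J_i\le0$ for all $h$ below a threshold that is independent of $u$ and $\kappa$. This contradicts (B2). ∎

## Appendix D: Proof of Result 3

### 1. Upper bound

Use the sequence of Sec. IV A with fixed $w$ and the attenuations of Eq. (4). Proceed in stages with targets $\varepsilon_l=2^{-l}$, $l=1,2,\dots$

In stage $l$, take $t_d=[\ln(1/\varepsilon_l)+C]/\Delta$. Choose the constant $C$ so large that the hypothesis of Result 2 holds and $I/R\le\varepsilon_l/4$.

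For $\chi=0$, $R$ is at least a constant times $e^{-(\gamma_-+\gamma_0)t_d}\propto\varepsilon_l^{\mu}$. For $\chi>0$, it is at least a constant times $e^{-(3\gamma_-+\gamma_0)t_d}\propto\varepsilon_l^{2\mu+1}$.

Begin each stage with a dark pause of length $O(l)$, after which $p_E+p_M\le\varepsilon_l/2$. The pause does not change $n$. The leftover population causes at most $\varepsilon_l/2$ ionizations beyond those counted in $I$.

Then run $\lceil(\ln8)/R\rceil$ cycles. An initial error of at most $2\varepsilon_l$ becomes at most

$$\frac{2\varepsilon_l}{8}+\frac{\varepsilon_l}{4}+\frac{\varepsilon_l}{2}=\varepsilon_l.$$

Stage $l$ lasts $O(l/R)$. The sum over stages is of the order of its last term, which gives both upper bounds.

### 2. Lower bound

We bound $W$ from above. Where $r>0$, let $\rho=i/r$. The integrand of $W$ is positive only where $\rho<h$. Put

$$\rho_1=\min\Big(\frac{\beta}{2\beta'},\frac{1}{4Lk}\Big),$$

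and take $\varepsilon$ so small that $h<\rho_1$.

Wherever $\rho\le\rho_1$ we have $i\le\rho_1$, and hence

$$f_i\ge\tfrac12(bu+\beta v),\qquad f_r\le du+\delta v\le2Lf_i.\tag{D1}$$

In this region, (B3) and (D1) give

$$\dot\rho=-\Delta\rho+\frac{f_i-\rho f_r}{r}\ge-\Delta\rho.\tag{D2}$$

The quantity $z=r-2Li$ lies between $r/2$ and $r$ there, and obeys

$$\dot z\le-\gamma_0r+2L\gamma_-i\le-\gamma_0z/2.\tag{D3}$$

**Number of episodes.** Call a maximal interval with $\rho<\rho_1$ an *episode* if $\rho$ reaches $h$ in it. When $r$ first becomes positive, $\liminf\rho\ge1/L>\rho_1$. Every episode therefore begins at $\rho=\rho_1$. By (D2) it lasts at least $\ln(\rho_1/h)/\Delta$. There are thus at most $T\Delta/\ln(\rho_1/h)$ episodes.

**Gain per episode.** Let $\sigma_1$ be the first time in an episode at which $\rho=h$. There, (B4) gives $C_0r^k\le hr$, so

$$r(\sigma_1)\le r_*=(h/C_0)^{1/(k-1)}.$$

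By (D3), for the rest of the episode

$$hr\le q(\sigma):=2hr_*\,e^{-\gamma_0(\sigma-\sigma_1)/2}.$$

Let $g=\max(q-i,0)$. By (B3) and (D1), $u\le(2/b)(\dot i+\gamma_-i)$. Since $q$ decreases, $\dot i\,g\le-\frac{d}{d\sigma}(g^2/2)$. Also $ig\le q^2/4$. The episode therefore contributes to $W$ at most

$$\int ug\,d\sigma\le\frac2b\Big[\frac{q(\sigma_1)^2}{2}+\frac{\gamma_-}{4}\int_{\sigma_1}^{\infty}q^2\,d\sigma\Big]=\frac{2(2+k)}{b}\,h^2r_*^2.$$

**Conclusion.** We have $h^2r_*^2\propto h^{2k/(k-1)}=h^{\mu+1}$. Combining the two estimates with (B2),

$$\frac{\varepsilon}{am}\le W\le\mathrm{const}\cdot\frac{T\,h^{\mu+1}}{\ln(\rho_1/h)}.$$

Since $h\propto\varepsilon$, this gives $T\ge C_1\varepsilon^{-\mu}\ln(1/\varepsilon)$. The argument holds for every $\chi\ge0$. ∎

## References

[1] N. Aslam, G. Waldherr, P. Neumann, F. Jelezko and J. Wrachtrup, New J. Phys. **15**, 013064 (2013); arXiv:1209.0268.

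[2] D. A. Hopper, R. R. Grote, A. L. Exarhos and L. C. Bassett, Phys. Rev. B **94**, 241201 (2016).

[3] M. Mahdia, A. Lozovoi, J. Rovny, Z. Yuan, C. A. Meriles and N. P. de Leon, Phys. Rev. Applied **25**, 014006 (2026); arXiv:2506.00707.

[4] D. Wirtitsch *et al.*, Phys. Rev. Research **5**, 013014 (2023).

[5] Y. Doi *et al.*, Phys. Rev. B **93**, 081203 (2016).

[6] D. A. Hopper, J. D. Lauigan, T.-Y. Huang and L. C. Bassett, Phys. Rev. Applied **13**, 024016 (2020).

[7] L. Hacquebard and L. Childress, Phys. Rev. A **97**, 063408 (2018).

[8] E. Fraczek *et al.*, Opt. Mater. Express **7**, 2571 (2017).

[9] X.-D. Chen *et al.*, arXiv:1610.08584.

[10] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **71**, 4135 (1974).

[11] G. Vicidomini *et al.*, Nat. Methods **8**, 571 (2011).

[12] S. M. Blakley *et al.*, arXiv:2301.10383.

[13] L. Razinkovas, M. Maciaszek, F. Reinhard, M. W. Doherty and A. Alkauskas, arXiv:2104.09144.

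[14] V. M. Acosta, A. Jarmola, E. Bauch and D. Budker, arXiv:1009.0032.
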